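\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\re}{\upharpoonright}

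\begin{document}

\title[A homogeneous Boolean algebra]{A homogeneous Boolean algebra whose automorphism group is not simple}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct in $\ZFC$ a homogeneous Boolean algebra whose automorphism group is not simple. In fact, the proper quotients of this group are exactly the abelian groups of size at most continuum. The earlier non-simple examples, due to Koppelberg and van Douwen, depend on additional set-theoretic assumptions.
\end{abstract}

\maketitle

We work in $\ZFC$, and our terminology for Boolean algebras follows \cite{handbook}. The automorphism group of a Boolean algebra $\BB$ will be denoted by $\Aut(\BB)$, and the relative algebra $\{a\in\BB:a\leq b\}$ by $\BB\re b$. Recall that an infinite Boolean algebra $\BB$ is \emph{homogeneous} if $\BB\re b\cong\BB$ for every non-zero $b\in\BB$. Equivalently, the Stone space $X$ of $\BB$ is \emph{h-homogeneous}, that is, homeomorphic to each of its non-empty clopen subspaces. Stone duality identifies $\Aut(\BB)$ with the homeomorphism group $\HH(X)$. By a \emph{proper quotient} of a group we mean its quotient by a normal subgroup other than $\{\id\}$.

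Anderson proved in \cite{anderson} that $\HH(2^\omega)$ is simple. One half of his argument applies to every homogeneous algebra $\BB$, and it shows that all proper quotients of $\Aut(\BB)$ are abelian (see Lemma \ref{anderson}). The other half glues together infinitely many copies of a given automorphism, which is possible, for example, when $\BB$ is $\sigma$-complete. This leads to the problem of whether $\Aut(\BB)$ is simple for every homogeneous $\BB$. For background on this problem, see the survey \cite{stepanekrubin}.

Consistent counterexamples have been known since the 1980s. Assuming $\CH$, Koppelberg constructed in \cite{koppelberg} a counterexample of size $\omega_1$ with a countable dense subalgebra. She also showed that no counterexample with these two features exists under $\MA+\neg\CH$. Van Douwen showed in \cite{vandouwen} that $\Aut(\PP(\omega)/\fin)$ maps onto $\ZZZ$ if each of its elements is induced by a bijection between cofinite subsets of $\omega$, a statement that Shelah had proved consistent in \cite{shelah}. However, $\PP(\omega)/\fin$ cannot serve as an absolute example. Its automorphism group is simple under $\CH$ (see \cite{stepanekrubin}), and it remains simple after adding $\omega_2$ Cohen reals to a model of $\CH$ (see \cite{fuchino}). To the best of our knowledge, it has remained open whether a counterexample exists in $\ZFC$.

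We will show that it does. Our main result is Theorem \ref{main}, which gives a homogeneous algebra $\BB$ of size $\cccc$ with a countable dense subalgebra such that every abelian group of size at most $\cccc$ is a quotient of $\Aut(\BB)$. Since $|\Aut(\BB)|\leq\cccc$ whenever $\BB$ has size $\cccc$ and a countable dense subalgebra, Lemma \ref{anderson} shows that such an algebra cannot have any further proper quotients of its automorphism group. The construction rests on Theorem \ref{general}, a general method for destroying all automorphisms except those that are pieced together from finitely many elements of a prescribed countable group.

The plan comes from the paper \cite{medinivanmillzdomskyy} of Medini, van Mill and Zdomskyy. They fix a group acting on $2^\omega$, use Lavrentiev's theorem to list and kill the homeomorphisms that are unrelated to the group, and dispose of the remaining ones by splitting the points of a set that the group moves off itself. We will also split along sets that the group moves off themselves, but we will carry every splitting along the action, so that the group survives. Furthermore, the same point will have to be split many times. To prevent later splittings from undoing earlier work, we will use an almost disjoint family in the manner of Haydon \cite{haydon} and Koszmider \cite{koszmider}. Finally, the homomorphism that witnesses non-simplicity is a relative of the index used in \cite{vandouwen}, and of the index map of Matui \cite{matui}.

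\section{Preliminaries}

We will write $a\setminus b$ for $a\wedge -b$. Two automorphisms $\varphi$ and $\psi$ \emph{agree below} $e$ if $\varphi(a)=\psi(a)$ for every $a\leq e$. We will say that $\varphi$ is \emph{supported by} $b$ if it agrees with $\id$ below $-b$. Notice that automorphisms supported by disjoint elements commute. We will freely use the fact that isomorphisms between relative algebras can be glued along finite partitions.

\begin{lemma}\label{move}
Let $\psi$ be an automorphism of a Boolean algebra that does not agree with $\id$ below $c$. Then $\psi(a)\wedge a=0$ for some non-zero $a\leq c$.
\end{lemma}
\begin{proof}
Pick $d\leq c$ such that $\psi(d)\neq d$. At least one of $d\setminus\psi(d)$ and $d\setminus\psi^{-1}(d)$ is non-zero, and each of them is disjoint from its image.
\end{proof}

The next lemma is well-known, and its proof goes back to \cite{anderson}. We include the argument for completeness. It is only needed to show that our list of quotients is exhaustive.

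\begin{lemma}[Anderson]\label{anderson}
If $\BB$ is homogeneous then every proper quotient of $\Aut(\BB)$ is abelian.
\end{lemma}
\begin{proof}
Notice that $\BB$ is atomless. Furthermore, by homogeneity, whenever $0<b<e$ and $0<d<e$ there is an automorphism supported by $e$ that maps $b$ to $d$. Call an automorphism \emph{small} if it is supported by some $b$ with $0<b<1$.

The small automorphisms generate $\Aut(\BB)$. In fact, given $f\neq\id$, pick $a\neq 0$ such that $f(a)\wedge a=0$, and shrink it so that $a\vee f(a)\neq 1$. Let $t$ agree with $f$ below $a$, with $f^{-1}$ below $f(a)$, and with $\id$ below $-(a\vee f(a))$. Then both $t$ and $t^{-1}f$ are small.

Now let $\NN$ be a normal subgroup, let $\nu\in\NN\setminus\{\id\}$, and fix $a\neq 0$ such that $\nu(a)\wedge a=0$. If $f$ and $g$ are supported by $a$ then $\nu f\nu^{-1}$ commutes with $g$, so $f$ and $g$ commute modulo $\NN$. By conjugation, the same is true when $f$ and $g$ are both supported by any given $e<1$.

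Finally, let $f$ and $g$ be supported by $b$ and $c$ respectively, where $0<b<1$ and $0<c<1$. Split $-c$ into two non-zero parts. One of them, call it $d$, satisfies $b\vee d<1$. Fix $e$ such that $b\vee d<e<1$, and an automorphism $h$ supported by $e$ such that $h(b)=d$. By the previous paragraph, $f$ is congruent to $hfh^{-1}$ modulo $\NN$. The latter is supported by $d$, hence it commutes with $g$. So any two small automorphisms commute modulo $\NN$.
\end{proof}

Let $\RR$ denote the complete Boolean algebra of regular open subsets of $2^\omega$, and let $\CC$ denote its subalgebra of clopen sets. Then $|\RR|=\cccc$, while $\CC$ is countable and dense in $\RR$. All joins will be computed in $\RR$. We identify each $g\in\HH(2^\omega)$ with the automorphism $a\mapsto g[a]$ of $\RR$. The following standard fact plays the role that Lavrentiev's theorem has in \cite{medinivanmillzdomskyy}.

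\begin{lemma}\label{extend}
If $\BB$ is a subalgebra of $\RR$ that contains $\CC$ then every automorphism of $\BB$ extends uniquely to an automorphism of $\RR$. Furthermore $|\Aut(\RR)|\leq\cccc$.
\end{lemma}
\begin{proof}
Since $\BB$ is dense in $\RR$, the algebra $\RR$ is the completion of $\BB$, and the first statement follows from the uniqueness of completions. The second statement holds because an automorphism of $\RR$ is determined by its restriction to $\CC$.
\end{proof}

Accordingly, for such $\BB$, we will identify $\Aut(\BB)$ with $\{\varphi\in\Aut(\RR):\varphi[\BB]=\BB\}$.

Let $\GG$ be a countable subgroup of $\HH(2^\omega)$. A \emph{$\GG$-algebra} is a subalgebra $\BB$ of $\RR$ such that $\CC\subseteq\BB$ and $g(b)\in\BB$ for all $g\in\GG$ and $b\in\BB$. Given a $\GG$-algebra $\BB$ and $S\subseteq\RR$, we will denote by $\BB\langle S\rangle$ the smallest $\GG$-algebra containing $\BB\cup S$. This is the subalgebra generated by $\BB\cup\{g(x):g\in\GG\text{ and }x\in S\}$, so it has the same size as $\BB$ when $S$ is finite. We abbreviate $\BB\langle\{x\}\rangle$ by $\BB\langle x\rangle$.

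We will say that $\varphi\in\Aut(\RR)$ is \emph{piecewise in $\GG$} if there are $e_0,\ldots,e_n\in\RR$ with join $1$ and $g_0,\ldots,g_n\in\GG$ such that $\varphi$ agrees with $g_i$ below $e_i$ for each $i\leq n$. These automorphisms form a subgroup of $\Aut(\RR)$, which will be denoted by $\pw(\GG)$.

\begin{lemma}\label{local}
Let $\BB$ be a subalgebra of $\RR$, let $S\subseteq\RR$ be finite, and let $y$ belong to the subalgebra generated by $\BB\cup S$.
\begin{enumerate}
\item\label{outside} There is $e\in\BB$ such that $y\setminus\bigvee S=e\setminus\bigvee S$.
\item\label{inside} If $d\in\BB$ and $x\wedge d\in\BB$ for every $x\in S$ then $y\wedge d\in\BB$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, the elements $y\in\RR$ that satisfy the conclusion form a subalgebra containing $\BB\cup S$.
\end{proof}

The last ingredient is the main result of \cite{nobeling}. It is not needed for non-simplicity itself, but only to obtain all abelian groups of size at most $\cccc$ as quotients.

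\begin{lemma}[N\"obeling]\label{nobeling}
For every set $E$, the additive group of all bounded functions from $E$ to $\ZZZ$ is free abelian.
\end{lemma}

\section{The general method}

The Stone space of a $\GG$-algebra maps onto $2^\omega$, and adding a regular open set to the algebra amounts to splitting points that lie over the boundary of that set. The next theorem uses such splittings to eliminate every automorphism that is not piecewise in $\GG$. At the same time, it allows us to put certain prescribed sets into the algebra, provided that we are given $\cccc$ independent locations for them. These sets will later be used to obtain homogeneity.

\begin{theorem}\label{general}
Suppose that we are given the following objects.
\begin{itemize}
\item A countable subgroup $\GG$ of $\HH(2^\omega)$.
\item A set $I$ of size $\cccc$, and a closed set $Z_\theta\subseteq 2^\omega$ for each $\theta\in I$.
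\item A finite set $S(r,\theta)\subseteq\RR$ for each $r\in\RR$ and $\theta\in I$.
\end{itemize}
Suppose also that they have the following two properties.
\begin{enumerate}
\item\label{apart} If $g\in\GG$ and $\theta,\eta\in I$ are distinct then $g[Z_\theta]\cap Z_\eta=\varnothing$.
\item\label{tame} If $x\in S(r,\theta)$ and $d\in\CC$ is disjoint from $Z_\theta$ then $x\wedge d\in\CC\langle r\rangle$.
\end{enumerate}
Then there is a $\GG$-algebra $\BB$ such that $\Aut(\BB)\subseteq\pw(\GG)$ and, for every $r\in\BB$, the set $\{\theta\in I:S(r,\theta)\subseteq\BB\}$ has size $\cccc$.
\end{theorem}
\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[$(\ast)$] If $\Aa$ is a $\GG$-algebra, $r\in\Aa$ and $y\in\RR\setminus\Aa$, then there is at most one $\theta\in I$ such that $y\in\Aa\langle S(r,\theta)\rangle$.
\end{enumerate}
Suppose that $\theta\neq\eta$ both have this property. Fix a finite $F\subseteq\GG$ such that $y$ belongs to the subalgebra generated by $\Aa\cup\{g(x):g\in F\text{ and }x\in S(r,\theta)\}$, and also to the one defined in the same way from $\eta$. The compact sets $\bigcup_{g\in F}g[Z_\theta]$ and $\bigcup_{g\in F}g[Z_\eta]$ are disjoint by property (\ref{apart}), so some $d\in\CC$ misses the former and contains the latter. If $g\in F$ and $x\in S(r,\theta)$ then $g^{-1}(d)$ misses $Z_\theta$, hence
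$$
g(x)\wedge d=g(x\wedge g^{-1}(d))\in\Aa
$$
by property (\ref{tame}). Lemma \ref{local}(\ref{inside}) now gives $y\wedge d\in\Aa$. The same argument with $\eta$ and $-d$ gives $y\setminus d\in\Aa$. Therefore $y\in\Aa$, which is a contradiction. This proves $(\ast)$.

By Lemma \ref{extend}, we can list $\Aut(\RR)\times\RR$ as $\{(\varphi_\alpha,r_\alpha):\alpha\in\cccc\}$ in such a way that every pair appears $\cccc$ times. We will recursively define an increasing sequence $\langle\BB_\alpha:\alpha\in\cccc\rangle$ of $\GG$-algebras, an increasing sequence $\langle Y_\alpha:\alpha\in\cccc\rangle$ of subsets of $\RR$, and distinct elements $\theta_\alpha\in I$, subject to the following conditions.
\begin{enumerate}
\item[(I)] $\BB_\alpha$ and $Y_\alpha$ have size at most $\max\{|\alpha|,\omega\}$.
\item[(II)] $\BB_\alpha\cap Y_\alpha=\varnothing$.
\item[(III)] If $\varphi_\alpha\notin\pw(\GG)$ then $\varphi_\alpha(x)\in Y_{\alpha+1}$ for some $x\in\BB_{\alpha+1}$.
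\item[(IV)] If $r_\alpha\in\BB_\alpha$ then $S(r_\alpha,\theta_\alpha)\subseteq\BB_{\alpha+1}$.
\end{enumerate}
Let $\BB_0=\CC$ and $Y_0=\varnothing$. If $\alpha$ is a limit ordinal, let $\BB_\alpha$ and $Y_\alpha$ be the unions of the earlier terms.

Now assume that $\BB_\alpha$ and $Y_\alpha$ are given. If $\varphi_\alpha\in\pw(\GG)$, set $\Aa=\BB_\alpha$ and $Y_{\alpha+1}=Y_\alpha$. Otherwise, let $x$ be given by Lemma \ref{kill} below for $\BB_\alpha$, $Y_\alpha$ and $\varphi_\alpha$, and set $\Aa=\BB_\alpha\langle x\rangle$ and $Y_{\alpha+1}=Y_\alpha\cup\{\varphi_\alpha(x)\}$. In both cases $\Aa\cap Y_{\alpha+1}=\varnothing$. If $r_\alpha\notin\BB_\alpha$, set $\BB_{\alpha+1}=\Aa$ and let $\theta_\alpha$ be any unused element of $I$. If $r_\alpha\in\BB_\alpha$ then, by $(\ast)$, fewer than $\cccc$ of the algebras $\Aa\langle S(r_\alpha,\theta)\rangle$ meet $Y_{\alpha+1}$. So we can choose an unused $\theta_\alpha\in I$ such that $\BB_{\alpha+1}=\Aa\langle S(r_\alpha,\theta_\alpha)\rangle$ is disjoint from $Y_{\alpha+1}$. This completes the recursion.

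Let $\BB=\bigcup_{\alpha\in\cccc}\BB_\alpha$. By condition (II), this $\GG$-algebra is disjoint from every $Y_\alpha$. Condition (III) then shows that $\varphi[\BB]\nsubseteq\BB$ whenever $\varphi\in\Aut(\RR)\setminus\pw(\GG)$, hence $\Aut(\BB)\subseteq\pw(\GG)$. Finally, given $r\in\BB$, there are $\cccc$ ordinals $\alpha$ such that $r=r_\alpha\in\BB_\alpha$. So the last assertion follows from condition (IV), since the $\theta_\alpha$ are distinct.
\end{proof}

\begin{lemma}\label{kill}
Let $\GG$ be a countable subgroup of $\HH(2^\omega)$, and let $\varphi\in\Aut(\RR)\setminus\pw(\GG)$. Let $\BB$ be a $\GG$-algebra and $Y\subseteq\RR\setminus\BB$, where $|\BB|<\cccc$ and $|Y|<\cccc$. Then there is $x\in\RR$ such that $\BB\langle x\rangle\cap(Y\cup\{\varphi(x)\})=\varnothing$.
\end{lemma}
\begin{proof}
Write $\GG=\bigcup_{n\in\omega}F_n$, where $\id\in F_0\subseteq F_1\subseteq\cdots$ and each $F_n$ is finite. Our first goal is to find non-zero $a_n\in\CC$ for $n\in\omega$ such that the following statements hold whenever $m,n\geq k$ and $g,h\in F_k$.
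\begin{enumerate}
\item[(A)] If $m\neq n$ then $g(a_m)\wedge h(a_n)=0$.
\item[(B)] $g(a_m)\wedge\varphi(a_n)=0$.
\end{enumerate}
In particular, the $a_n$ will be pairwise disjoint.

Given $g\in\GG$, let $e_g$ be the join of all $e\in\RR$ below which $\varphi$ agrees with $g$. Since automorphisms preserve joins, $\varphi$ agrees with $g$ below $e_g$. The elements $b_n=-\bigvee_{g\in F_n}e_g$ form a decreasing sequence, and they are non-zero because $\varphi\notin\pw(\GG)$. Fix an ultrafilter $\UU$ on $\RR$ that contains all of them. Consider the finite sets
$$
\Gamma_n=\{h^{-1}g:g,h\in F_n\}\cup\{\varphi^{-1}g:g\in F_n\}\cup\{g^{-1}\varphi:g\in F_n\},
$$
each of which is closed under inverses. We will choose the $a_n$ by recursion, so that the following conditions hold.
\begin{enumerate}
\item[(I)] $a_n\wedge\gamma(a_m)=0$ whenever $m<n$ and $\gamma\in\Gamma_m$.
\item[(II)] $g(a_n)\wedge\varphi(a_n)=0$ whenever $g\in F_n$.
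\item[(III)] $\gamma(a_n)\notin\UU$ whenever $\gamma\in\Gamma_n$.
\end{enumerate}
At step $n$, let
$$
c=b_n\setminus\bigvee\{\gamma(a_m):m<n\text{ and }\gamma\in\Gamma_m\}.
$$
Then $c\in\UU$ by the earlier instances of condition (III), so $c\neq 0$. Let $0\neq c'\leq c$. If $g\in F_n$ then $c'\wedge e_g=0$, so Lemma \ref{move} applied to $g^{-1}\varphi$ yields a non-zero $a\leq c'$ such that $g(a)\wedge\varphi(a)=0$. If $\gamma\in\Gamma_n$ then, by splitting $c'$ into two non-zero parts, we obtain a non-zero $a\leq c'$ such that $\gamma(a)\notin\UU$. Both properties pass to smaller elements. So we obtain $a_n$ by shrinking $c$ finitely many times, and then passing to a non-empty clopen subset.

Statement (A), and statement (B) for $m\neq n$, follow from condition (I), because $\Gamma_{\min\{m,n\}}$ contains $h^{-1}g$, $\varphi^{-1}g$ and their inverses. Statement (B) for $m=n$ follows from condition (II).

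Given $N\subseteq\omega$ and $k\in\omega$, define
$$
x_N=\bigvee_{n\in N}a_n\quad\text{ and }\quad s_{N,k}=\bigvee\{g(a_n):g\in F_k\text{ and }n\in N\setminus k\}.
$$
Let $y\in\RR$ and $e\in\BB$. We will say that $N$ \emph{captures $y$ by means of $(k,e)$} if $y$ belongs to the subalgebra generated by $\BB\cup\{g(x_{N\setminus k}):g\in F_k\}$ and
$$
y\setminus s_{N,k}=e\setminus s_{N,k}.
$$
Every $y\in\BB\langle x_N\rangle$ is captured by $N$ by means of some pair. In fact, $y$ is generated over $\BB$ by $\{g(x_N):g\in F_k\}$ for a sufficiently large $k$. Since $g(x_N)$ is the join of $g(x_{N\setminus k})$ and a clopen set, the first requirement is met. Lemma \ref{local}(\ref{outside}) then provides $e$.

Fix a family $\NN$ of $\cccc$ infinite subsets of $\omega$ with pairwise finite intersections. We will prove the following two claims for each $(k,e)\in\omega\times\BB$.
\begin{itemize}
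\item Given $y\in Y$, at most one $N\in\NN$ captures $y$ by means of $(k,e)$.
\item At most one $N\in\NN$ captures $\varphi(x_N)$ by means of $(k,e)$.
\end{itemize}
They imply that $\BB\langle x_N\rangle$ meets $Y\cup\{\varphi(x_N)\}$ for at most $(|Y|+1)\cdot|\BB|<\cccc$ members $N$ of $\NN$. So $x=x_N$ will be as required for any other member.

For the first claim, suppose that distinct $M,N\in\NN$ capture $y$ by means of $(k,e)$. Let $d=s_{M,k}\wedge s_{N,k}$. By statement (A),
$$
d=\bigvee\{g(a_n)\wedge h(a_n):g,h\in F_k\text{ and }n\in(M\cap N)\setminus k\}.
$$
This is a finite join, so $d\in\CC$. Since $y$ and $e$ have the same meet with $-s_{M,k}$, and also with $-s_{N,k}$, we have $y\setminus d=e\setminus d\in\BB$. Now let $g\in F_k$. If $n\in N\setminus(M\cup k)$ then $g(a_n)$ is disjoint from $s_{M,k}$ by statement (A), hence from $d$. Therefore
$$
g(x_{N\setminus k})\wedge d=g(x_{(M\cap N)\setminus k})\wedge d\in\CC.
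$$
Lemma \ref{local}(\ref{inside}) gives $y\wedge d\in\BB$. It follows that $y\in\BB$, which contradicts $y\in Y$.

For the second claim, suppose that $N$ captures $\varphi(x_N)$ by means of $(k,e)$. If $n\geq k$ then $\varphi(a_n)\wedge s_{N,k}=0$ by statement (B), hence
$$
\varphi(a_n)\wedge e=\varphi(a_n)\wedge\varphi(x_N)=\varphi(a_n\wedge x_N).
$$
The last element is non-zero exactly when $n\in N$. So $(k,e)$ determines $N\setminus k$, and this set determines $N$ among the members of $\NN$.
\end{proof}

\section{The homogeneous example}

Given $u\in 2^{<\omega}$, define $\sigma_u:2^\omega\longrightarrow 2^\omega$ by $\sigma_u(z)=u^\frown z$, and denote its range by $[u]$. Sets of the form $[u]$ will be called \emph{cylinders}. We will also write $\sigma_u$ for the induced isomorphism of $\RR$ onto $\RR\re[u]$. Concatenation of finite words will be denoted by juxtaposition.

Let $\VV$ be Thompson's group $V$ (see \cite{cannonfloydparry}). It consists of those $g\in\HH(2^\omega)$ for which there are partitions $\{[u_0],\ldots,[u_n]\}$ and $\{[v_0],\ldots,[v_n]\}$ of $2^\omega$ such that $g\sigma_{u_i}=\sigma_{v_i}$ for each $i\leq n$. This group is countable and non-abelian.

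\begin{lemma}\label{prefix}
If $\BB$ is a $\VV$-algebra and $u\in 2^{<\omega}$ then $\sigma_u$ maps $\BB$ onto $\BB\re[u]$.
\end{lemma}
\begin{proof}
Let $i\in 2$. The complements of $[i]$ and $[ui]$ are non-empty clopen sets, so they can be partitioned into the same finite number of cylinders. Hence there is $g_i\in\VV$ such that $g_i\sigma_i=\sigma_{ui}$. For every $a\in\RR$ we have $g_i(a\wedge[i])=\sigma_u(a)\wedge[ui]$. By considering both values of $i$, one sees that $a\in\BB$ if and only if $\sigma_u(a)\in\BB$.
\end{proof}

To obtain homogeneity, we will absorb any given element of the algebra into the unit by pushing it along an infinite sequence of disjoint copies of itself, as in Hilbert's hotel. Theorem \ref{general} requires $\cccc$ independent ways of doing so. These will be supplied by the mechanical sequences of Morse and Hedlund \cite{morsehedlund}, about which we only need the elementary facts proved below.

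Let $I$ be the real interval $(1/2,1)$. Given $\theta\in I$ and $n\in\omega$, define
$$
\varepsilon^\theta_n=\lceil(n+1)\theta\rceil-\lceil n\theta\rceil\in\{0,1\}.
$$
Let $w^\theta_0$ be the empty word, and let $w^\theta_{n+1}=\varepsilon^\theta_n w^\theta_n$. Finally, let $Z_\theta$ be the closed set of all $z\in 2^\omega$ such that, for every $\ell$, the sum of any $\ell$ consecutive digits of $z$ differs from $\ell\theta$ by at most $1$.

\begin{lemma}\label{words}
The following statements hold for all $\theta,\eta\in I$.
\begin{enumerate}
\item\label{disjoint} The cylinders $[w^\theta_n00]$ and $[w^\eta_m00]$ are disjoint unless $m=n$ and $w^\theta_n=w^\eta_n$.
\item\label{differ} If $\theta\neq\eta$ then $w^\theta_n\neq w^\eta_n$ for some $n\geq 1$.
\item\label{accumulate} If $d\in\CC$ is disjoint from $Z_\theta$ then $d$ meets $[w^\theta_n]$ for only finitely many $n$.
\item\label{frequency} If $\theta\neq\eta$ and $g\in\VV$ then $g[Z_\theta]\cap Z_\eta=\varnothing$.
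\end{enumerate}
\end{lemma}
\begin{proof}
By telescoping, the sum of any $\ell$ consecutive terms of $\langle\varepsilon^\theta_n:n\in\omega\rangle$ differs from $\ell\theta$ by less than $1$. Since $2\theta>1$, no two consecutive terms are equal to $0$. Also, $w^\theta_n$ ends with $\varepsilon^\theta_0=1$ when $n\geq 1$. Therefore, in every element of $[w^\theta_n00]$, the first occurrence of $00$ begins at position $n$. This proves (\ref{disjoint}). Statement (\ref{differ}) holds because the sum of the digits of $w^\theta_n$ is $\lceil n\theta\rceil$.

Suppose that $d\in\CC$ meets $[w^\theta_n]$ for infinitely many $n$. By compactness, there is $z\in d$ such that every finite initial segment of $z$ is an initial segment of some $w^\theta_n$. Then $z\in Z_\theta$ by the first sentence of this proof, which gives (\ref{accumulate}). Finally, the digit $1$ has asymptotic frequency $\theta$ in every element of $Z_\theta$, and this frequency is preserved by the elements of $\VV$. This gives (\ref{frequency}).
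\end{proof}

Given $r\in\RR$, $\theta\in I$ and $i\in 2$, define
$$
x_i(r,\theta)=\bigvee\{\sigma_{w^\theta_n00}(r):n\in\omega\text{ and }\varepsilon^\theta_n=i\},
$$
and let $S(r,\theta)=\{x_0(r,\theta),x_1(r,\theta)\}$. For the moment, write $x_i=x_i(r,\theta)$ and $x=x_0\vee x_1$. The elements $\sigma_{w^\theta_n00}(r)$ are pairwise disjoint by Lemma \ref{words}(\ref{disjoint}), and the one with index $n$ is mapped to the one with index $n+1$ by $\sigma_i$, where $i=\varepsilon^\theta_n$. So $x$ is the disjoint join of $x_0$ and $x_1$, while $x\setminus\sigma_{00}(r)$ is the disjoint join of $\sigma_0(x_0)$ and $\sigma_1(x_1)$. It follows that the formula
$$
\psi_{r,\theta}(a)=(a\setminus x)\vee\sigma_0(a\wedge x_0)\vee\sigma_1(a\wedge x_1)
$$
defines an isomorphism of $\RR$ onto $\RR\re-\sigma_{00}(r)$. Furthermore, if $\BB$ is a $\VV$-algebra such that $S(r,\theta)\subseteq\BB$, then $\psi_{r,\theta}$ maps $\BB$ onto $\BB\re-\sigma_{00}(r)$ by Lemma \ref{prefix}.

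\begin{theorem}\label{homogeneous}
There is a homogeneous $\VV$-algebra $\BB$ such that $\Aut(\BB)\subseteq\pw(\VV)$ and the set $\{\theta\in I:S(2^\omega,\theta)\subseteq\BB\}$ has size $\cccc$.
\end{theorem}
\begin{proof}
We check that Theorem \ref{general} applies to $\GG=\VV$ and the sets $Z_\theta$ and $S(r,\theta)$ defined above. Property (\ref{apart}) is Lemma \ref{words}(\ref{frequency}). If $d\in\CC$ is disjoint from $Z_\theta$ then, by Lemma \ref{words}(\ref{accumulate}), each $x_i(r,\theta)\wedge d$ is a finite join of elements of the form $\sigma_u(r)\wedge d$. These belong to $\CC\langle r\rangle$ by Lemma \ref{prefix}, so property (\ref{tame}) holds as well. Let $\BB$ be the resulting $\VV$-algebra. Only homogeneity remains to be proved.

Fix a non-zero $b\in\BB$, and pick a cylinder $[u]\leq b$. Let $r=b\setminus[u]$ and $c=\sigma_{00}(r)$. Lemma \ref{prefix} shows that $c\in\BB$, that $\BB\re r\cong\BB\re c$, and that $\BB\re[u]\cong\BB$. Since $r\in\BB$, there is $\theta\in I$ such that $S(r,\theta)\subseteq\BB$, and $\psi_{r,\theta}$ witnesses that $\BB\cong\BB\re-c$. Therefore
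$$
\BB\re b\cong(\BB\re[u])\times(\BB\re r)\cong(\BB\re-c)\times(\BB\re c)\cong\BB.\qedhere
$$
\end{proof}

\section{The quotients of the automorphism group}

Let $E$ be the Stone space of $\RR$. In this section, we identify the elements of $\RR$ with the clopen subsets of $E$, and each isomorphism of $\RR\re a$ onto $\RR\re b$ with the homeomorphism of $a$ onto $b$ that induces it. Thus $\Aut(\RR)$ acts on $E$, and each $\sigma_u$ is a homeomorphism of $E$ onto its clopen subset $[u]$. If $\varphi$ agrees with $g$ below $e$ then $\varphi(p)=g(p)$ for every $p\in e$. Let $\pi:E\longrightarrow 2^\omega$ be the natural surjection, so that $p\in[u]$ if and only if $\pi(p)$ extends $u$. Notice that $\pi(\sigma_u(p))=u^\frown\pi(p)$.

Given $p\in E$, define
$$
T_p=\{\sigma_u(p):u\in 2^{<\omega}\}.
$$
The following lemma shows that an element of $\pw(\VV)$ moves only finitely many points into $T_p$ or out of it. Counting these points will produce our homomorphism.

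\begin{lemma}\label{index}
The formula
$$
\ind(\varphi)(p)=|\varphi[T_p]\setminus T_p|-|T_p\setminus\varphi[T_p]|
$$
defines a homomorphism $\ind$ from $\pw(\VV)$ to the group of bounded functions from $E$ to $\ZZZ$.
\end{lemma}
\begin{proof}
Let $\varphi\in\pw(\VV)$. There is a finite $F\subseteq\VV$ such that $\varphi$ takes the same value as some element of $F$ at each point of $E$. By the definition of $\VV$, there is $\ell\in\omega$ such that $g\sigma_u$ is of the form $\sigma_v$ whenever $g\in F$ and $u$ has length at least $\ell$. So $\varphi(\sigma_u(p))\in T_p$ for all such $u$ and all $p\in E$, hence $|\varphi[T_p]\setminus T_p|<2^\ell$. The same reasoning applied to $\varphi^{-1}$ bounds $|T_p\setminus\varphi[T_p]|$ independently of $p$. Therefore $\ind(\varphi)$ is well-defined and bounded.

For subsets $A$ and $B$ of $E$ with finite symmetric difference, let
$$
\delta(A,B)=|A\setminus B|-|B\setminus A|=\sum_{q\in E}(\chi_A(q)-\chi_B(q)).
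$$
It is clear that $\delta(A,C)=\delta(A,B)+\delta(B,C)$, and that $\delta$ is invariant under permutations of $E$. So, given $\varphi,\psi\in\pw(\VV)$ and $p\in E$, we have
$$
\ind(\varphi\psi)(p)=\delta(\varphi[\psi[T_p]],\varphi[T_p])+\delta(\varphi[T_p],T_p)=\ind(\psi)(p)+\ind(\varphi)(p).\qedhere
$$
\end{proof}

\begin{theorem}\label{main}
There is a homogeneous Boolean algebra $\BB$ of size $\cccc$ with a countable dense subalgebra such that the proper quotients of $\Aut(\BB)$ are, up to isomorphism, exactly the abelian groups of size at most $\cccc$. In particular, $\Aut(\BB)$ is not simple.
\end{theorem}
\begin{proof}
Let $\BB$ be given by Theorem \ref{homogeneous}. Then $\CC$ is a countable dense subalgebra of $\BB$, and the set $\Theta=\{\theta\in I:S(2^\omega,\theta)\subseteq\BB\}$ has size $\cccc$. Given $\theta\in\Theta$, let
$$
x_\theta=x_0(2^\omega,\theta)\vee x_1(2^\omega,\theta)=\bigvee_{n\in\omega}[w^\theta_n00]\quad\text{ and }\quad\psi_\theta=\psi_{2^\omega,\theta}.
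$$
The $x_\theta$ are distinct by Lemma \ref{words}(\ref{disjoint}) and (\ref{differ}), so $|\BB|=\cccc$. Each $\psi_\theta$ is a homeomorphism of $E$ onto $E\setminus[00]$. It is the identity outside $x_\theta$, and it maps $x_\theta$ onto $x_\theta\setminus[00]$ by sending each point $q$ to either $\sigma_0(q)$ or $\sigma_1(q)$. Since each $\psi_\theta$ maps $\BB$ onto $\BB\re-[00]$, we have
$$
\varphi_{\theta,\eta}=\psi_\eta^{-1}\psi_\theta\in\Aut(\BB)\subseteq\pw(\VV)
$$
for all $\theta,\eta\in\Theta$.

We claim that $\ind(\varphi_{\theta,\eta})\neq 0$ whenever $\theta\neq\eta$. Fix $n\geq 1$ such that $w^\theta_n\neq w^\eta_n$. Pick $p\in E$ such that $\pi(p)$ extends $w^\theta_n00$ and is not periodic. By Lemma \ref{words}(\ref{disjoint}), the cylinder $[w^\theta_n00]$ is disjoint from $[w^\eta_m00]$ for every $m$, hence from their join $x_\eta$. Since $[00]\leq x_\eta$, it follows that $p\in x_\theta\setminus[00]$ and $p\notin x_\eta$. Let $T=T_p$.

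Let $\zeta\in\{\theta,\eta\}$. The description of $\psi_\zeta$ given above shows that $\psi_\zeta[T]\subseteq T\setminus[00]$. Conversely, let $q\in T\setminus[00]$ be different from $p$, and write $q=\sigma_{iu}(p)$, where $i\in 2$ and $u\in 2^{<\omega}$. Then $\psi_\zeta^{-1}(q)=q$ if $q\notin x_\zeta$, and $\psi_\zeta^{-1}(q)=\sigma_u(p)$ if $q\in x_\zeta$. In both cases $q\in\psi_\zeta[T]$.

It remains to consider the point $p$ itself. Since $p\notin x_\eta$, we have $\psi_\eta(p)=p$. On the other hand, since $p\in x_\theta\setminus[00]$, we have $p=\sigma_i(\psi_\theta^{-1}(p))$ for some $i\in 2$. If $\psi_\theta^{-1}(p)$ were of the form $\sigma_u(p)$ then we would have $p=\sigma_{iu}(p)$, and $\pi(p)$ would be periodic. Therefore
$$
\psi_\eta[T]=T\setminus[00]\quad\text{ and }\quad\psi_\theta[T]=T\setminus([00]\cup\{p\}).
$$
Applying $\psi_\eta^{-1}$ to the second equality gives $\varphi_{\theta,\eta}[T]=T\setminus\{p\}$. So $\ind(\varphi_{\theta,\eta})(p)=-1$, and the claim is proved.

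Now fix $\eta\in\Theta$. If $\theta,\theta'\in\Theta$ are distinct then $\varphi_{\theta',\eta}^{-1}\varphi_{\theta,\eta}=\varphi_{\theta,\theta'}$, so $\ind(\varphi_{\theta,\eta})\neq\ind(\varphi_{\theta',\eta})$ by the claim. Together with Lemma \ref{extend}, this shows that the image of $\Aut(\BB)$ under $\ind$ has size $\cccc$. Since subgroups of free abelian groups are free abelian, Lemma \ref{nobeling} implies that this image is free abelian of rank $\cccc$. Hence every abelian group of size at most $\cccc$ is a quotient of $\Aut(\BB)$. Such a quotient is proper, because $\Aut(\BB)$ contains the non-abelian group $\VV$. Conversely, every proper quotient of $\Aut(\BB)$ is abelian by Lemma \ref{anderson}, and it has size at most $\cccc$ by Lemma \ref{extend}.
\end{proof}

A free abelian group of rank $\cccc$ is torsion-free and has $2^\cccc$ subgroups. So, by passing to the Stone space of $\BB$, we obtain the following result.

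\begin{corollary}\label{space}
There is an h-homogeneous compact zero-dimensional Hausdorff space $X$ with a countable $\pi$-base such that $\HH(X)$ has $2^\cccc$ normal subgroups, and is generated neither by its commutators nor by its elements of finite order.
\end{corollary}

By Lemma \ref{anderson}, the normal subgroups of the automorphism group of a homogeneous algebra are described by its abelianization. The abelianization is very large in our example, and we do not know how much control over it is possible.

\begin{question}
Is every abelian group isomorphic to the abelianization of $\Aut(\BB)$ for some homogeneous Boolean algebra $\BB$?
\end{question}

\end{document}
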